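# The Smoluchowski–Kramers approximation has critical Hölder exponent 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how regular a scalar friction coefficient must be for the Langevin equation to have its overdamped limit. The limit holds in every dimension if the friction and the temperature have modulus of continuity $o(r^{1/3})$. In dimension $d\ge2$ this cannot be weakened to $O(r^{1/3})$. There is a fixed $C^{1/3}$ friction, arbitrarily close to a constant, for which every sufficiently small continuous vector field appears as an extra drift along some sequence of masses. Below exponent $1/3$ the particle can escape to infinity instantly. For smooth friction of period $\ell$, the homogenized overdamped equation is valid when the mass is $o(\ell^3)$ and in general fails when it is of order $\ell^3$.

## 1. Introduction

Consider the Langevin equation in $\mathbb R^d$,

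$$\mu\ddot X^\mu=b(X^\mu)-\lambda(X^\mu)\dot X^\mu+\sqrt{2\gamma(X^\mu)}\,\dot W,\qquad X_0^\mu=x_0,\quad \dot X_0^\mu=p_0. \tag{1.1}$$

The friction $\lambda$ and the temperature $T$ are scalar Hölder functions, and $\gamma=\lambda T$. We assume that $\lambda,T,\gamma$ take values in some interval $[\Lambda^{-1},\Lambda]$ and that $b$ is bounded and Lipschitz. The space $C^\alpha$ consists of bounded, uniformly Hölder functions. The case of *constant noise*, $T=1/\lambda$, is the main model of Freidlin and Hu [1], up to normalization.

The Smoluchowski–Kramers approximation asserts that, as $\mu\to0$, $X^\mu$ converges to the diffusion generated by

$$\mathcal Lu=T\,\nabla\cdot(\lambda^{-1}\nabla u)+\lambda^{-1}b\cdot\nabla u .$$

### Previous results

For constant noise, Freidlin and Hu [1] obtained $\mathcal L$ after smoothing the noise. They treated rapidly oscillating friction, and discontinuous friction in dimension one, by iterated limits in which the mass tends to zero first.

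Hottovy, McDaniel, Volpe and Wehr [2] proved the white-noise limit for continuously differentiable, matrix-valued coefficients. Later work includes unbounded coefficients [3], a viscosity proof [4], Sobolev coefficients at constant temperature [5], irregular coefficients [6], higher-order expansions [7], a hypocoercive proof [8], and a central limit theorem [9].

To our knowledge, the existing multidimensional results require at least a weak derivative of the friction, and no counterexample was known with bounded, uniformly positive coefficients. Yet $\mathcal L$ makes sense without any derivative. The question behind the applications in [1] is whether $\mathcal L$ still describes a light particle in a rough medium.

### New results

Convergence of processes means convergence in law in $C([0,\infty);\mathbb R^d)$.

**Theorem 1 (validity).** *Let $d\ge1$. If $\lambda$ and $T$ have modulus of continuity $o(r^{1/3})$, then $X^\mu$ converges to the diffusion generated by $\mathcal L$. If $\lambda,T\in C^\alpha$ with $1/3<\alpha<1$, then for small $\mu$, uniformly in $x_0$ and in bounded $p_0$,*

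$$\Big|\mathbb E\int_0^\infty e^{-t}g(X_t^\mu)\,dt-(1-\mathcal L)^{-1}g(x_0)\Big|\le C\|g\|_{C^\alpha}\,\mu^{\min(\alpha,\,3\alpha-1)/2}.$$

Call a vector field $\beta$ an *anomalous drift* for $\lambda$ if there is a sequence $\mu_n\to0$ along which, for every initial condition, $X^{\mu_n}$ converges to the diffusion generated by $\mathcal L+\beta\cdot\nabla$.

**Theorem 2 (failure).** *Let $d\ge2$, let the noise be constant, and let $\lambda_0\in C_b^\infty$ satisfy $\inf\lambda_0>0$.*

*(a) For every $\varrho>0$ there is a friction $\lambda\ge\lambda_0/2$ with $\|\lambda-\lambda_0\|_{C^{1/3}}\le C(d,\lambda_0)\varrho$ for which every continuous $\beta$ with $\|\beta\|_\infty\le\varrho^3$ is an anomalous drift.*

*(b) There is a friction $\lambda\ge\lambda_0/2$ in $\bigcap_{\alpha<1/3}C^\alpha$ for which every bounded continuous $\beta$ is an anomalous drift. Moreover, along some sequence $\mu_n\to0$, $|X_t^{\mu_n}|\to\infty$ in probability for every $t>0$.*

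The condition $d\ge2$ is necessary. For $d=1$ and constant noise, the function $\Xi(x)=\int_0^x\lambda$ satisfies $d(\Xi(X)+\mu\dot X)=b(X)dt+\sqrt2\,dW$, and Gronwall's lemma gives convergence with no regularity of $\lambda$.

The third result concerns the periodic problem of [1, §5], with the limits taken jointly. Let $\lambda$ be smooth and positive on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, put $T=1/\lambda$, and denote means over $\mathbb T^d$ by a bar. For $e\in\mathbb R^d$, let $\chi_e$ be the mean-zero periodic solution of $\nabla\cdot(T(e+\nabla\chi_e))=0$. Define a symmetric matrix $\Sigma$ and a vector $U=U(\lambda)$ by

$$e\cdot\Sigma e=\frac{\overline{T|e+\nabla\chi_e|^2}}{\overline\lambda},\qquad e\cdot U=\frac{\overline{T^2\,\nabla\chi_e\cdot(\Delta T\,I-\nabla^2T)\nabla T}}{3\overline\lambda}. \tag{1.2}$$

**Theorem 3 (periodic friction).** *Take $b=0$, constant noise and friction $\lambda(x/\ell)$. Let $\ell\to0$ and $\mu/\ell^2\to0$.*

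*(a) If $\mu/\ell^3\to c<\infty$, then $X_t^\mu$ converges to $x_0+cUt+(2\Sigma)^{1/2}W_t$.*

*(b) If $\mu/\ell^3\to\infty$, then $(\ell^3/\mu)X_t^\mu$ converges to $Ut$.*

*For every $d\ge2$ there are trigonometric polynomials $\lambda$ with $U\neq0$.*

The case $c=0$ agrees with [1, Theorem 5.1]. The natural separation of scales $\sqrt\mu\ll\ell$ is therefore not enough to justify that formula. The current $U$ is driven by friction alone. By contrast, a periodic temperature with constant friction drives no current [10].

**Why $1/3$?** The particle has speed of order $1/\varepsilon$ and stopping distance of order $\varepsilon$, where $\varepsilon=\sqrt\mu$. Consider a ripple in the friction with height $\nu$ and wavelength $\varepsilon$. Its contribution to the mean velocity vanishes at first order in $\nu$ by averaging, and at second order by reflection symmetry. The third-order term survives and has size $\nu^3/\varepsilon$. For $\nu=\varepsilon^\alpha$ this is $\varepsilon^{3\alpha-1}$.

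The dichotomy parallels Onsager's conjecture for the Euler equations [11, 12], and $U$ is analogous to the thermal-stress flows of kinetic theory [13]. No result from those subjects is used. We do not treat matrix-valued coefficients or jump discontinuities in $d\ge2$.

## 2. Standard facts

Put $\varepsilon=\sqrt\mu$ and $V=\varepsilon\dot X$. The generator of $(X,V)$ is

$$\varepsilon^{-2}(\gamma\Delta_v-\lambda v\cdot\nabla_v)+\varepsilon^{-1}(v\cdot\nabla_x+b\cdot\nabla_v).$$

The martingale problem is well posed. This follows from Girsanov's theorem for constant noise, and from Girsanov's theorem and [14] in general. Applying the generator to even powers of $|v|$, and to $e^{c|v|^2}$ with $c$ small, gives

$$\mathbb E|V_t|^m\le C_m(1+e^{-ct/\varepsilon^2}|v_0|^m),\qquad \mathbb P\Big(\sup_{s\le t}|V_s|\ge|\log\varepsilon|\Big)\le \frac{e^{c|v_0|^2}+Ct\varepsilon^{-2}}{e^{c\log^2\varepsilon}}. \tag{2.1}$$

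We use two further standard facts.

**(F1) Limit diffusions.** Let $\lambda,T\in C^\alpha$, $0<\alpha<1$, and let $\beta$ be bounded and continuous. Then $\mathcal L+\beta\cdot\nabla$ generates a conservative Feller diffusion. Its law is continuous in the starting point and under locally uniform convergence of $(\lambda,T,\beta)$ with uniform bounds and ellipticity. See [15]; the factor $T$ is a time change. Also, $u=(1-\mathcal L)^{-1}g$ is a weak solution of the resolvent equation, and $\|u\|_{C^{1,\alpha}}\le C\|g\|_\infty$ by [16, Theorem 8.32].

**(F2) Perturbed test functions.** Let $\mathcal A$ be a generator as in (F1). Suppose that for each $u$ in a core for $\mathcal A$ there are functions $\Phi_\varepsilon,\Psi_\varepsilon$ such that $\Phi_\varepsilon(X_t,V_t)-\int_0^t\Psi_\varepsilon(X_s,V_s)ds$ is a local martingale and

$$\sup_{x,\ |v|\le|\log\varepsilon|}\big(|\Phi_\varepsilon-u|+|\Psi_\varepsilon-\mathcal Au|\big)\to0 .$$

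If $X_0$ converges and $V_0$ stays bounded, then $X$ converges to the diffusion generated by $\mathcal A$. The coefficients of (1.1) may depend on $\varepsilon$, with uniform bounds. This is [17, Chapter 4, Corollary 8.7], applied to the process stopped when $|V|$ reaches $|\log\varepsilon|$, together with (2.1).

## 3. Local equilibrium

In Sections 3 and 4, $\lambda,T\in C^\alpha$ with $1/3\le\alpha<1$, $\varepsilon$ is small, and $|v_0|\le|\log\varepsilon|$. Define

$$\delta=\varepsilon|\log\varepsilon|+\sup_{0<|x-x'|\le\varepsilon}\big(|\lambda(x)-\lambda(x')|+|T(x)-T(x')|\big)\Big(\frac{\varepsilon}{|x-x'|}\Big)^{1/3}.$$

Then $\delta\le C\varepsilon^\alpha$. If the modulus of continuity is $o(r^{1/3})$, then $\delta=o(\varepsilon^{1/3})$.

We regard all functions of $x$ as functions of $y=x/\varepsilon$, and write $w=(y,v)$. In this variable,

$$|\lambda(y)-\lambda(y')|+|T(y)-T(y')|\le C\delta\,(|y-y'|^{1/3}+|y-y'|). \tag{3.1}$$

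Let $a$ and $\theta$ be the convolutions of $\lambda$ and $T$ with a fixed smooth probability density supported in $|y|\le1$. Then $\lambda-a$, $T-\theta$, and each derivative of $a$ or $\theta$ are $O(\delta)$. Set

$$M=(2\pi\theta)^{-d/2}e^{-|v|^2/2\theta},\qquad \langle R\rangle(y)=\int R(y,v)M(y,v)\,dv .$$

Let $f$ be the law of $(X/\varepsilon,V)$ at an independent exponential time of mean one. By Itô's formula,

$$\int K\phi\,df=\varepsilon^2\Big(\int\phi\,df-\phi(w_0)\Big),\qquad K=\gamma\Delta_v-(\lambda v-\varepsilon b)\cdot\nabla_v+v\cdot\nabla_y. \tag{3.2}$$

This holds whenever $\phi$ is $C^1$ in $y$ and $C^2$ in $v$, with polynomially bounded derivatives. By (2.1),

$$\int|v|^m df\le C_m,\qquad \int|y-y_0|^m df\le C_m\varepsilon^{-3m}. \tag{3.3}$$

We estimate the Fisher information of a Gaussian smoothing of $f$, a device used for elliptic equations by Bogachev and Röckner [18]. Our Gaussian is correlated, so that its commutator with free transport can be absorbed. Put $\eta=\varepsilon^{14}$, and let $G$ be the density of

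$$(\xi,\zeta)=\big(\Lambda\eta^3(Z_2-Z_1),\ \eta Z_1\big),$$

where $Z_1,Z_2$ are independent standard Gaussian vectors. Let $F=G*f$. It also satisfies (3.3).

**Proposition 4.** *(i) If $|R(y,v)|\le(1+|v|)^3$, then $\big|\int(R-\langle R\rangle)F\big|\le C\delta$.*

*(ii) For every vector field $J(y)$ in $C_b^1$, $\big|\int(\nabla\cdot J)F\big|\le C\delta\|J\|_{C^1}$.*

**Proof.** Define

$$P=\nabla_v\log(F/M),\qquad Q=\eta^2\nabla_y\log F,\qquad \mathcal I=\int(|P|^2+|Q|^2)F<\infty.$$

*Step 1: the Poincaré inequality.* Fix $y$ and put $q=\sqrt{F/M}$. Then

$$\int(R-\langle R\rangle)F\,dv=\big\langle(R-\langle R\rangle)(q+\langle q\rangle)(q-\langle q\rangle)\big\rangle .$$

The Gaussian Poincaré inequality gives $\langle(q-\langle q\rangle)^2\rangle\le C\int|P|^2F\,dv$. Also $\langle q\rangle^2\le\int F\,dv$. Cauchy–Schwarz in $v$ and then in $y$, together with (3.3), yields

$$\Big|\int(R-\langle R\rangle)F\Big|\le C\sqrt{\mathcal I}\qquad\text{if }|R|\le(1+|v|)^3. \tag{3.4}$$

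*Step 2: the equation for $F$.* The covariance of $G$ gives $\zeta G=-\eta^2\nabla_vG+\Lambda\eta^4\nabla_yG$. Hence

$$G*(vf)=vF+\eta^2\nabla_vF-\Lambda\eta^4\nabla_yF.$$

Convolve the adjoint form of (3.2) with $G$. Writing $G_0=G(\cdot-w_0)$, we get

$$\nabla_v\cdot\big[F(\gamma P-Q+\mathcal E)\big]-v\cdot\nabla_yF+\Lambda\eta^2\nabla_y\cdot(FQ)=\varepsilon^2(F-G_0). \tag{3.5}$$

To describe $\mathcal E$, let $w'=(y',v')$ have law $f$ and be independent of $(\xi,\zeta)$. Then $\mathcal E(w)$ is the conditional expectation, given $w=w'+(\xi,\zeta)$, of

$$(\gamma(y')-\gamma(y))\nabla_v\log G(\xi,\zeta)+\Big(\lambda(y')v'-\frac{\gamma(y)}{\theta(y)}v\Big)-\varepsilon b(y').$$

In every $L^n$, $n<\infty$, we have $|\xi|^{1/3}=O(\eta)$ and $\nabla_v\log G=O(\eta^{-1})$. By (3.1), the first term is $O(\delta)$ in $L^2$. So are the other two, because $\gamma/\theta=\lambda+O(\delta)$. Therefore $\int|\mathcal E|^2F\le C\delta^2$.

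*Step 3: entropy.* Test (3.5) with $\log(F/M)$. Integration by parts is legitimate: $F$ and the fluxes are Schwartz functions, while $\log F$ and its gradient grow at most polynomially because $F$ is a Gaussian convolution. We obtain

$$\begin{aligned}\int F(\gamma|P|^2-P\cdot Q+\Lambda|Q|^2)={}&-\int F\,\mathcal E\cdot P-\int F\,v\cdot\nabla_y\log M\\&+\Lambda\eta^2\int F\,Q\cdot\nabla_y\log M+\varepsilon^2\int(G_0-F)\log\frac FM .\end{aligned}$$

Since $\gamma\ge\Lambda^{-1}$, the left side is at least $\mathcal I/(2\Lambda)$.

The first and third terms on the right are $O(\delta\sqrt{\mathcal I})$. So is the second, by (3.4), since $v\cdot\nabla_y\log M$ is odd in $v$ and is $O(\delta(1+|v|)^3)$.

For the last term, $F\le\sup G\le\varepsilon^{-C}$ and $|v_0|\le|\log\varepsilon|$ give $\int G_0\log(F/M)\le C\log^2\varepsilon$. Gaussians maximize entropy at a given second moment, so (3.3) gives $-\int F\log(F/M)\le C|\log\varepsilon|$.

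Thus $\mathcal I\le C\delta\sqrt{\mathcal I}+C\delta^2$, and so $\mathcal I\le C\delta^2$. With (3.4), this proves (i).

*Step 4: proof of (ii).* Let $\|J\|_{C^1}\le1$, and test (3.5) with $\phi=v\cdot J/\theta$. The bounds on $\mathcal I$ and $\mathcal E$ give $\int F\,v\cdot\nabla_y\phi=O(\delta)$. Moreover,

$$\langle v\cdot\nabla_y\phi\rangle=\theta\,\nabla\cdot(J/\theta)=\nabla\cdot J+O(\delta).$$

Now apply (i). ∎

## 4. Proof of Theorem 1

Let $\|g\|_{C^\alpha}\le1$, $u=(1-\mathcal L)^{-1}g$ and $N=\varepsilon^\alpha$. We prove

$$\Big|\int g\,df-u(x_0)\Big|\le C\big(N+\delta^2N/\varepsilon\big). \tag{4.1}$$

### 4.1 The corrector

Put

$$A^0=\lambda^{-1}\nabla_xu,\qquad h^0=\nabla_x\cdot A^0=(u-g-b\cdot A^0)/T.$$

By (F1), both are bounded in $C^\alpha$ as functions of $x$. As functions of $y$ they have Hölder seminorm $O(N)$.

For a function $\phi(y)$, let $\phi_s$ be its convolution with the Gaussian of covariance $sI$. Set $A=(A^0)_{\varepsilon^6}$ and $h=(h^0)_{\varepsilon^6}$. In the rest of this section $\nabla=\nabla_y$. We have

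$$\nabla u=\varepsilon\lambda A^0,\qquad \nabla\cdot A=\varepsilon h,\qquad |A-A^0|+|h-h^0|\le C\varepsilon N,$$

and the heat kernel bounds

$$|\nabla^kA_s|\le C_kNs^{(\alpha-k)/2}\ \ (k\ge1),\qquad |\nabla^k(\nabla\cdot A_s)|\le C_k\varepsilon s^{-k/2}\ \ (k\ge0). \tag{4.2}$$

For the moment treat $a,\theta$ as constant parameters, and let $p$ denote either of them. For $0<\tau<1$ put

$$m=\frac\tau a,\qquad s=\frac{\theta}{a^2}\int_0^\tau\frac{2\sigma^2}{1-\sigma}\,d\sigma,$$

and define

$$\widetilde A(y,v;a,\theta)=\int_0^1A_s(y+mv)\,d\tau,\qquad \psi=v\cdot\widetilde A .$$

We have $c\tau^3\le s\le C|\log(1-\tau)|$, $|\partial_ps|\le Cs$ and $|\partial_pm|\le Cm$. So (4.2) gives

$$|\widetilde A-A|+|\nabla_v\widetilde A|+|\nabla_v^2\widetilde A|+|\partial_p\widetilde A|\le CN(1+|v|). \tag{4.3}$$

The most singular integral here is $\int m^2s^{\alpha/2-1}d\tau\le C\int\tau^{3\alpha/2-1}d\tau$, which is finite.

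Let $L=a\theta\Delta_v-av\cdot\nabla_v+v\cdot\nabla$ be the frozen generator. Direct differentiation shows that

$$L[A_s(y+mv)]=a(1-\tau)\,\partial_\tau[A_s(y+mv)].$$

Integrating by parts in $\tau$ gives $L\widetilde A=a(\widetilde A-A)$. Therefore

$$L\psi=-a\,v\cdot A+2a\theta\,\nabla_v\cdot\widetilde A=-a\,v\cdot A+\varepsilon H,\qquad H=\theta\int_0^12\tau\,h_s(y+mv)\,d\tau .$$

Now substitute $a(y),\theta(y)$ for the parameters and put $\Phi=u+\varepsilon\psi$. Then

$$\varepsilon^{-2}K\Phi=H+b\cdot\nabla_v\psi+\varepsilon^{-1}\lambda v\cdot(A^0-A)+\varepsilon^{-1}R, \tag{4.4}$$

where

$$R=(\lambda-a)\,v\cdot(A-\nabla_v\psi)+(\gamma-a\theta)\Delta_v\psi+\sum_{p\in\{a,\theta\}}(v\cdot\nabla p)\,\partial_p\psi .$$

By (4.3),

$$|R|\le C\delta N(1+|v|)^3. \tag{4.5}$$

The first three terms on the right of (4.4) sum to $Th^0+b\cdot A^0=u-g$, up to an error $O(N(1+|v|)^2)$. Also $|\Phi-u|\le C\varepsilon|v|$. Hence (3.2) gives

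$$\int g\,df-u(x_0)=\varepsilon^{-1}\int R\,df+O(N). \tag{4.6}$$

### 4.2 The cancellation

The bound (4.5) alone would suffice only for $\alpha>1/2$. The next lemma allows us to gain another factor $\delta$.

**Lemma 5.** *There is a vector field $J$ with $\|J\|_{C^1}\le C\delta N$ such that $\langle R\rangle=\nabla\cdot J+O(\delta^2N+\delta\varepsilon)$.*

**Proof.** Freeze the parameters again and put $r=s+\theta m^2$, so that $m\le C\sqrt r$. Gaussian integration by parts and (4.2) give

$$\langle v\cdot\nabla_v\psi\rangle=\theta\langle\Delta_v\psi\rangle=\theta\int_0^1\big(2m\,\nabla\cdot A_r+\theta m^3\Delta\nabla\cdot A_r\big)d\tau=O(\varepsilon).$$

Since $\langle v\cdot A\rangle=0$, the first two terms of $R$ have average $O(\delta\varepsilon)$.

For the remaining terms we use the identity

$$\big\langle v\,(v\cdot A_s(y+mv))\big\rangle=\theta A_r+\theta^2m^2\nabla(\nabla\cdot A_r),$$

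which holds for all $m$ and $s$. Differentiate it through $m$ and $s$, keeping the Maxwellian fixed. Put $r_p=\partial_ps+2\theta m\,\partial_pm=O(r)$. By (4.2), the derivative of the last term is $O(\varepsilon m^2r^{-1/2})=O(\varepsilon)$. Thus

$$\langle v\,\partial_p\psi\rangle=\frac\theta2\int_0^1r_p\,\Delta A_r\,d\tau+O(\varepsilon).$$

Write $\Delta A^i=\partial_j(\partial_jA^i-\partial_iA^j)+\partial_i\nabla\cdot A$, summing over repeated indices. The last term again contributes $O(\varepsilon)$. Hence

$$\langle v_i\,\partial_p\psi\rangle=\partial_j\Omega^p_{ij}+O(\varepsilon),\qquad \Omega_{ij}^p(y;a,\theta)=\frac\theta2\int_0^1r_p\,(\partial_jA_r^i-\partial_iA_r^j)\,d\tau .$$

The matrix $\Omega^p$ is antisymmetric. Parameter derivatives of $r$ and $r_p$ are $O(r)$. So by (4.2), $\Omega^p$ and its first derivatives in $y,a,\theta$ are $O(N)$. Define

$$J_j(y)=\sum_p\partial_ip(y)\,\Omega^p_{ij}\big(y;a(y),\theta(y)\big).$$

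Then $\|J\|_{C^1}\le C\delta N$. In $\nabla\cdot J$, the terms $\partial_{ij}p\,\Omega^p_{ij}$ vanish by antisymmetry. The terms in which the derivative falls on a parameter of $\Omega^p$ are $O(\delta^2N)$. What remains is

$$\sum_p\partial_ip\,\partial_j\Omega^p_{ij}=\langle R\rangle+O(\delta\varepsilon).\qquad∎$$

### 4.3 Conclusion

Proposition 4, (4.5) and Lemma 5 give $\int RF=O(\delta^2N+\delta\varepsilon)$.

To replace $F$ by $f$, note that $|\nabla^kA|\le C_k\varepsilon^{-3k}$. Each term of $R$ is therefore a bounded factor with the modulus (3.1), times a smooth function whose value and gradient are $O(\varepsilon^{-12}(1+|v|)^4)$. Consequently

$$\Big|\int RF-\int R\,df\Big|\le C\varepsilon^{-12}\eta=C\varepsilon^2 .$$

With (4.6), this proves (4.1). The stated rate follows from $\delta\le C\varepsilon^\alpha$.

If the modulus of continuity is $o(r^{1/3})$, take $\alpha=1/3$. The right side of (4.1) then tends to zero, uniformly in $x_0$ and $|v_0|\le|\log\varepsilon|$. Apply (F2) with the core $(1-\mathcal L)^{-1}C_c^\infty$ and with

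$$\Phi_\varepsilon(x,v)=\mathbb E_{x,v}\int_0^\infty e^{-t}g(X_t)\,dt,\qquad \Psi_\varepsilon=\Phi_\varepsilon-g .$$

This proves Theorem 1. ∎

## 5. Periodic friction

From now on the noise is constant. In this section $\lambda=\lambda(y)$ is smooth and periodic, $T=1/\lambda$, and $\langle\cdot\rangle$ is the average against the Maxwellian $M$ of variance $T(y)$. Put

$$\mathcal O=\Delta_v-\lambda v\cdot\nabla_v,\qquad D=v\cdot\nabla_y .$$

With $b=0$, $y=x/\ell$ and $\kappa=\varepsilon/\ell$, the generator is $\varepsilon^{-2}(\mathcal O+\kappa D)$. We use a Hilbert expansion in $\kappa$.

**Lemma 6.** *Let $\phi_0=e\cdot y+\chi_e$. For $n\ge1$ there are constants $c_n$ and smooth functions $\phi_n$, periodic in $y$ and polynomial in $v$ of degree at most $n$, such that*

$$\mathcal O\phi_n+D\phi_{n-1}=c_n .$$

*Moreover $c_1=c_2=c_3=0$ and $c_4=e\cdot U$.*

**Proof.** Let $A=T(e+\nabla\chi_e)$, so that $\nabla\cdot A=0$. Let $B_{ij}=\frac T4(\partial_iA_j+\partial_jA_i)$, which is traceless. The equations for $n=1,2$ hold with $c_1=c_2=0$ and

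$$\phi_1=v\cdot A,\qquad \phi_2=B_{ij}v_iv_j+(\text{any function of }y).$$

We continue by induction, with $\phi_n$ having the parity of $n$ in $v$. On polynomials, the range of $\mathcal O$ consists of those with zero Maxwellian mean. So for odd $n\ge3$ the equation is solvable with $c_n=0$.

Adding a function $q(y)$ to $\phi_{n-1}$ leaves the earlier equations intact. It adds $Tv\cdot\nabla q$ to $\phi_n$ and $T\nabla\cdot(T\nabla q)$ to $\langle D\phi_n\rangle$. By the Fredholm alternative we can choose $q$, of mean zero, so that $\langle D\phi_n\rangle$ is a constant $c_{n+1}$. The equation for $\phi_{n+1}$ is then solvable.

To compute $c_4$, let $\mathsf h=(v\cdot\nabla T)(|v|^2-(d+2)T)$. Then

$$D(\lambda M)=\frac{\lambda M\,\mathsf h}{2T^2},\qquad \mathcal O\mathsf h=-3\lambda\mathsf h .$$

Integrate by parts in $y$, and use the symmetry of $\mathcal O$ in $L^2(M)$ together with $\mathcal O\phi_3=-D\phi_2$. This gives

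$$\overline\lambda\,c_4=\overline{\lambda\langle D\phi_3\rangle}=-\tfrac12\,\overline{\lambda T^{-2}\langle\phi_3\mathsf h\rangle}=-\tfrac16\,\overline{T^{-2}\langle\mathsf h\,D\phi_2\rangle}.$$

We have $\langle v_i\mathsf h\rangle=0$ and

$$\big\langle v_iv_jv_kv_l(|v|^2-(d+2)T)\big\rangle=2T^3(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).$$

Hence $\langle\mathsf h\,D\phi_2\rangle=4T^3\partial_iB_{ij}\,\partial_jT$. Write $\mathsf C[q]=\Delta q\,I-\nabla^2q$, a matrix with divergence-free rows. Integrating by parts and using $\nabla\cdot A=0$,

$$\overline\lambda\,c_4=\tfrac16\,\overline{T\,\nabla A:\nabla^2(T^2)}=\tfrac16\,\overline{A\cdot\mathsf C[T^2]\nabla T}=\tfrac13\,\overline{T^2(e+\nabla\chi_e)\cdot\mathsf C[T]\nabla T}.$$

Finally $\overline{\mathsf C[T]\nabla(T^3)}=0$, so the term containing $e$ drops out and we obtain (1.2). ∎

**Proof of Theorem 3(a), (b).** Apply Itô's formula to $\ell\sum_{n\le4}\kappa^n\phi_n$. By (2.1), with errors that are small in probability locally uniformly in time,

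$$e\cdot(X_t-x_0)=\frac{\mu}{\ell^3}\big(t\,e\cdot U+o(1)\big)+\sqrt2\int_0^tA(X_s/\ell)\cdot dW_s+o(1). \tag{5.1}$$

For smooth periodic $g$, put $\hat g=\overline{\lambda g}/\overline\lambda$ and solve successively

$$T\nabla\cdot(T\nabla q_0)=g-\hat g,\qquad q_1=Tv\cdot\nabla q_0,\qquad \mathcal Oq_2+Dq_1=g-\hat g .$$

Itô's formula for $\ell^2(q_0+\kappa q_1+\kappa^2q_2)$ shows that $\int_0^tg(X_s/\ell)ds=t\hat g+O(\ell+\kappa)$ in $L^2$.

Taking $g=|A|^2$, the quadratic variation of the martingale in (5.1) tends to $2t\,e\cdot\Sigma e$. Since $A$ is linear in $e$, the martingale central limit theorem gives (a) and (b). ∎

It remains to show that $U$ can be nonzero. For $d\ge2$, define a basis of $\mathbb R^d$ by $k_1=e_1-e_2$ and $k_j=e_1+e_j$ for $j\ge2$. For $z\in\mathbb R^d$ put

$$\omega_z(y)=\sum_{j=1}^d\cos y_j+\sum_{j=1}^dz_j\sin(k_j\cdot y).$$

Any three frequencies of $\omega_z$ that sum to zero contain exactly one vector $\pm k_j$. Indeed, the parity of the coordinate sum excludes an odd number of unit vectors, and the first coordinate excludes three vectors $\pm k_j$. Hence *every translation-invariant cubic form in $\omega_z$ is linear in $z$.*

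**Lemma 7.** *For constant $a>0$, as $\nu\to0$,*

$$U(a+\nu\omega_z)=-\frac{\nu^3}{12a^8}\sum_jz_jk_j+O(\nu^4).$$

**Proof.** For $\lambda=a+\nu\omega$ we have $\chi_e=(\nu/a)\Delta^{-1}\partial_e\omega+O(\nu^2)$. Insert this in (1.2) and integrate by parts:

$$U=-\frac{\nu^3}{3a^8}\,\overline{\big((\Delta\omega)^2-|\nabla^2\omega|^2\big)\nabla\Delta^{-1}\omega}+O(\nu^4).$$

By the observation on frequencies, and by relabelling and reflecting coordinates, it suffices to treat $\omega=\cos y_1+\cos y_2+\sin(y_1+y_2)$. In that case

$$(\Delta\omega)^2-|\nabla^2\omega|^2=2\cos y_1\cos y_2+2\sin(y_1+y_2)(\cos y_1+\cos y_2),$$

$$\partial_1\Delta^{-1}\omega=\sin y_1-\tfrac12\cos(y_1+y_2).$$

The mean of the product is $\frac12-\frac14=\frac14$. The second component is the same by symmetry. ∎

This completes the proof of Theorem 3.

## 6. Proof of Theorem 2

Fix the interval $\mathcal J=[\frac12\inf\lambda_0,\ 2\sup\lambda_0]$.

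### 6.1 Ripples at a fixed multiple of the stopping distance

Let $a\in\mathcal J$, $0<\kappa\le1$, and let $\omega$ be a trigonometric polynomial of mean zero. Put

$$L_0=\Delta_v-av\cdot\nabla_v+\kappa v\cdot\nabla_y,\qquad L_1=-\omega(y)\,v\cdot\nabla_v .$$

Let $\Pi$ denote the average over $y\in\mathbb T^d$ and $v\sim\mathcal N(0,a^{-1}I)$. Let $\mathcal P$ be the space of trigonometric polynomials in $y$ whose coefficients are smooth in $v$, with all derivatives of polynomial growth.

The semigroup of $L_0$ is explicit. Put

$$m_t=\frac{1-e^{-at}}a,\qquad \sigma_t^2=\frac{1-e^{-2at}}a,\qquad q_t=2\int_0^tm_s^2\,ds-\frac{m_t^4}{\sigma_t^2}\ \ge\ ct-C .$$

Then, with $Z$ a standard Gaussian vector,

$$e^{tL_0}\big(e^{ik\cdot y}\phi(v)\big)=e^{ik\cdot(y+\kappa m_tv)-\kappa^2|k|^2q_t/2}\ \mathbb E\big[e^{i\kappa m_t^2k\cdot Z/\sigma_t}\phi(e^{-at}v+\sigma_tZ)\big].$$

For $k\ne0$ this decays like $e^{-c\kappa^2t}$. For $k=0$ it converges to $\Pi\phi$ like $e^{-at}$. Both statements hold with all $v$-derivatives, up to polynomial weights in $v$. Derivatives in $a$ cost only powers of $t$ and $|v|$. Therefore

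$$\mathcal R\phi=\int_0^\infty(e^{tL_0}\phi-\Pi\phi)\,dt$$

maps $\mathcal P$ to itself, depends smoothly on $a$, and satisfies

$$L_0\mathcal R\phi=\mathcal RL_0\phi=\Pi\phi-\phi .$$

For $j\ge1$ and bounded trigonometric degree, $\mathcal R$ has norm $O(\kappa^{-2})$ from $C^j$ with weight $(1+|v|)^{-n}$ to $C^j$ with weight $(1+|v|)^{-n-1}$.

Define

$$\Pi_\nu=\sum_{n=0}^3\nu^n\,\Pi(L_1\mathcal R)^n,\qquad \mathcal R_\nu=\sum_{n=0}^3\nu^n\,\mathcal R(L_1\mathcal R)^n .$$

Then $\Pi_\nu1=1$, and telescoping gives

$$\Pi_\nu(L_0+\nu L_1)\phi=\nu^4\,\Pi(L_1\mathcal R)^3L_1\phi, \tag{6.1}$$

$$(L_0+\nu L_1)\mathcal R_\nu\phi=\Pi_\nu\phi-\phi+\nu^4(L_1\mathcal R)^4\phi. \tag{6.2}$$

**Lemma 8.** *There is $\kappa>0$, depending only on $d$ and $\mathcal J$, such that for $\omega=\varrho\omega_z$,*

$$\Pi_\nu v=\nu^3\varrho^3\,\mathsf M(a)z,$$

*where the matrix $\mathsf M(a)$ is smooth in $a$ and invertible for all $a\in\mathcal J$.*

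**Proof.** By homogeneity we may take $\varrho=1$. Since $\mathcal Rv=v/a$, the terms of order $0$ and $1$ in $\Pi_\nu v$ vanish.

The term of order $2$ is a translation-invariant quadratic form in $\omega$. It is thus a combination of the products $\hat\omega_k\hat\omega_{-k}$, and is unchanged when $\omega(y)$ is replaced by $\omega(-y)$. But the reflection $(y,v)\mapsto(-y,-v)$ commutes with $L_0$ and $\Pi$, so the same replacement changes its sign. Hence it vanishes.

The term of order $3$ is a translation-invariant cubic form, so it equals $\mathsf M(a)z$ for a matrix that is smooth in $a$.

To prove invertibility, apply Lemma 6 to $\lambda=a+\nu\omega_z$, with $|z|,|e|\le1$. The periodic function $\Psi=\sum_{n=0}^{10}\kappa^n\phi_n-e\cdot y$ satisfies

$$(L_0+\nu L_1)\Psi=-\kappa\,e\cdot v+\sum_{n=4}^{10}\kappa^nc_n+\kappa^{11}D\phi_{10}.$$

The $\phi_n$ and $c_n$ do not depend on $\kappa$, and they are smooth in $(a,\nu)$. The Taylor coefficients at $\nu=0$ of $\chi_e,\phi_1,\dots,\phi_{10}$ lie in $\mathcal P$, because at $\nu=0$ the operators inverted in Lemma 6 have coefficients independent of $y$.

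Expand the identity modulo $\nu^4$, apply $\Pi_\nu$, and use (6.1). The last term meets at most three factors $\mathcal R$, so it contributes $O(\kappa^{11-6})$. By Lemma 7, the coefficient of $\nu^3$ gives

$$\mathsf M(a)z=-\frac{\kappa^3}{12a^8}\sum_jz_jk_j+O(\kappa^4),$$

uniformly for $a\in\mathcal J$ and $|z|\le1$. The $k_j$ form a basis, so $\mathsf M(a)$ is invertible for small $\kappa$. ∎

Fix this $\kappa$. Write $\mathcal L_a$ for the operator $\mathcal L$ with friction $a$ and temperature $1/a$.

### 6.2 Creating a prescribed drift

**Proposition 9.** *Let $a,\beta\in C_b^\infty$, with $a(x)\in\mathcal J$ and $\|\beta\|_\infty\le\varrho^3$. Put*

$$z(x)=\varrho^{-3}\,\mathsf M(a(x))^{-1}\beta(x),\qquad \lambda^\varepsilon(x)=a(x)+\varrho\,\varepsilon^{1/3}\omega_{z(x)}(\kappa x/\varepsilon).$$

*The solution of (1.1) with mass $\varepsilon^2$ and friction $\lambda^\varepsilon$ converges to the diffusion generated by $\mathcal L_a+\beta\cdot\nabla$, uniformly for bounded initial data. For all sufficiently small $\varepsilon$,*

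$$\|\lambda^\varepsilon-a\|_\infty\le C_0\varrho\,\varepsilon^{1/3},\qquad \|\nabla(\lambda^\varepsilon-a)\|_\infty\le C_0\varrho\,\varepsilon^{-2/3}, \tag{6.3}$$

*where $C_0$ depends only on $d$ and $\mathcal J$.*

**Proof.** The function $z$ is bounded in terms of $d$ and $\mathcal J$, and $\varepsilon\|\nabla z\|_\infty\to0$. This gives (6.3).

Put $\nu=\varepsilon^{1/3}$. On functions of $(x,y,v)$, evaluated at $y=\kappa x/\varepsilon$, the generator acts as

$$\mathcal G=\varepsilon^{-2}(L_0+\nu L_1)+\varepsilon^{-1}(v\cdot\nabla_x+b\cdot\nabla_v),$$

where $x$ is a parameter in $L_0$ and $L_1$. For $u\in C_c^\infty$ set

$$\phi=v\cdot\nabla u,\qquad \phi'=v\cdot\nabla_x(\phi/a),\qquad \Phi=u+\varepsilon\mathcal R_\nu\phi+\varepsilon^2\mathcal R\phi'.$$

We have $\mathcal R\phi=\phi/a$ and $\Pi\phi'=a^{-1}\nabla\cdot(a^{-1}\nabla u)$. Lemma 8 gives $\Pi_\nu\phi=\varepsilon\,\beta\cdot\nabla u$. So by (6.2), for some $n$,

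$$\begin{aligned}\mathcal G\Phi&=\varepsilon^{-1}\phi+\varepsilon^{-1}(\Pi_\nu\phi-\phi)+\big(\phi'+a^{-1}b\cdot\nabla u\big)+(\Pi\phi'-\phi')+O\big(\nu(1+|v|)^n\big)\\&=\mathcal L_au+\beta\cdot\nabla u+O\big(\nu(1+|v|)^n\big).\end{aligned}$$

Also $\Phi-u=O(\varepsilon(1+|v|)^n)$. The limit operator is uniformly elliptic with bounded Lipschitz coefficients, so $C_c^\infty$ is a core and (F2) applies. Uniformity in the initial data follows by passing to convergent subsequences of starting points. ∎

### 6.3 One friction for all drifts

We construct $\lambda=\lim\lambda_n$, starting from $\lambda_0$. Choose $\varepsilon_0<1$ with $\varepsilon_0^2\le\frac12\inf\lambda_0$.

At step $n$, take a field $\beta_n\in C_b^\infty$ and a number $\varrho_n>0$ with $\|\beta_n\|_\infty\le\varrho_n^3$. They are specified below and may depend on $\lambda_{n-1}$. Let $\lambda_n$ be the function $\lambda^{\varepsilon_n}$ of Proposition 9 for the data $(\lambda_{n-1},\beta_n,\varrho_n)$. Choose $\varepsilon_n$ so small that (6.3) and the following conditions hold:

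1. $\varepsilon_n\le\varepsilon_{n-1}/2$ and $\varrho_n\le|\log\varepsilon_n|$.
2. $\|\lambda_n-\lambda_{n-1}\|_\infty\le2^{-n}\varepsilon_{n-1}^2$.
3. For $|x_0|,|p_0|\le n$, the law of the solution with mass $\varepsilon_n^2$ and friction $\lambda_n$ is within Prokhorov distance $1/n$ of the law $\mathbf P^n_{x_0}$ of the diffusion generated by $\mathcal L_{\lambda_{n-1}}+\beta_n\cdot\nabla$.

Each $\lambda_n$ is in $C_b^\infty$ and takes values in $\mathcal J$. The limit $\lambda$ satisfies $\lambda\ge\lambda_0/2$ and $\|\lambda-\lambda_n\|_\infty\le\varepsilon_n^2$.

*Later ripples do not affect the mass $\varepsilon_n^2$.* At that mass, compare the laws on $[0,t]$ for the frictions $\lambda$ and $\lambda_n$. By Girsanov's theorem and (2.1), their relative entropy is at most

$$\frac{\|\lambda-\lambda_n\|_\infty^2}{4\varepsilon_n^2}\int_0^t\mathbb E|V_s|^2ds=O(\varepsilon_n^2).$$

Pinsker's inequality and condition 3 now show that, for the fixed friction $\lambda$ and every initial condition,

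$$d_{\mathrm{Prokhorov}}\big(\operatorname{Law}(X^{\varepsilon_n^2}),\ \mathbf P^n_{x_0}\big)\to0. \tag{6.4}$$

By (6.4) and (F1), every locally uniform limit of a uniformly bounded subsequence of $(\beta_n)$ is an anomalous drift for $\lambda$.

*Regularity.* By (6.3), the modulus of continuity of $\lambda-\lambda_0$ at distance $r$ is at most

$$2C_0\sum_{n\ge1}\varrho_n\,\varepsilon_n^{1/3}\min(1,r/\varepsilon_n). \tag{6.5}$$

**Part (a).** Take $\varrho_n=\varrho$. Choose smooth compactly supported fields $\beta_n$, bounded by $\varrho^3$, so that every continuous field bounded by $\varrho^3$ is a locally uniform subsequential limit. All these fields are then anomalous drifts.

Splitting (6.5) at $\varepsilon_n=r$ gives two geometrically dominated sums, with total at most $C\varrho r^{1/3}$. Also $\|\lambda-\lambda_0\|_\infty\le C\varrho$ by (6.3). This proves (a).

**Part (b).** At the even steps, interleave the sequences of part (a) for $\varrho=1,2,3,\dots$. Every bounded continuous field is then an anomalous drift.

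At an odd step $n$, take $\beta_n=(n+B_n)e_1$, where $B_n$ is the supremum norm of the Itô drift of $\mathcal L_{\lambda_{n-1}}$. Under $\mathbf P^n_{x_0}$, the first coordinate has drift at least $n$, while its martingale part has quadratic variation at most $Ct$. By (6.4), $|X_t^{\varepsilon_n^2}|\to\infty$ in probability along odd $n$, for every $t>0$.

Finally, for $\alpha<1/3$, condition 1 bounds (6.5) by

$$Cr^\alpha\sum_n|\log\varepsilon_n|\,\varepsilon_n^{1/3-\alpha},$$

and this series converges. Hence $\lambda\in C^\alpha$ for every $\alpha<1/3$. ∎

## References

1. M. Freidlin, W. Hu, *Smoluchowski–Kramers approximation in the case of variable friction*, J. Math. Sci. 179 (2011); arXiv:1203.0603.
2. S. Hottovy, A. McDaniel, G. Volpe, J. Wehr, *The Smoluchowski–Kramers limit of stochastic differential equations with arbitrary state-dependent friction*, Comm. Math. Phys. 336 (2015), 1259–1283.
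3. D. Herzog, S. Hottovy, G. Volpe, *The small-mass limit for Langevin dynamics with unbounded coefficients and positive friction*, arXiv:1510.04187.
4. H. Ishii, P. Souganidis, H. Tran, *On the Langevin equation with variable friction*, arXiv:1705.05478.
5. I. Markou, *Hydrodynamic limit for a Fokker–Planck equation with coefficients in Sobolev spaces*, arXiv:1806.09123.
6. L. Xie, L. Yang, *The Smoluchowski–Kramers limits of stochastic differential equations with irregular coefficients*, Stochastic Process. Appl. 150 (2022).
7. J. Birrell, J. Wehr, *Langevin equations in the small-mass limit: higher-order approximations*, arXiv:1809.01724.
8. N. Blassel, *Overdamped limits for Langevin dynamics with position-dependent coefficients via $L^2$-hypocoercivity*, arXiv:2602.16924.
9. Y. Li, L. Xie, L. Yang, Q. Zhang, *Central limit theorem for the Smoluchowski–Kramers approximation*, arXiv:2610.30835.
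10. J. Metzger, S. Ro, J. Tailleur, *Exceptions to the ratchet principle in active and passive stochastic dynamics*, arXiv:2503.11902.
11. P. Constantin, W. E, E. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994).
12. P. Isett, *A proof of Onsager's conjecture*, Ann. of Math. 188 (2018).
13. Y. Sone, *Kinetic Theory and Fluid Dynamics*, Birkhäuser, 2002.
14. S. Menozzi, *Parametrix techniques and martingale problems for some degenerate Kolmogorov equations*, Electron. Commun. Probab. 16 (2011).
15. D. Stroock, *Diffusion semigroups corresponding to uniformly elliptic divergence form operators*, Séminaire de Probabilités XXII, Springer, 1988.
16. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
17. S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
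18. V. Bogachev, M. Röckner, *Regularity of invariant measures on finite and infinite dimensional spaces and applications*, J. Funct. Anal. 133 (1995).
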